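\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bE}{\mathbb E}
\newcommand{\bG}{\mathbb G}\newcommand{\bL}{\mathbb L}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mH}{\mathcal H}\newcommand{\mK}{\mathcal K}\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}\newcommand{\mO}{\mathcal O}\newcommand{\mR}{\mathcal R}
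\newcommand{\mV}{\mathcal V}\newcommand{\mX}{\mathcal X}
\newcommand{\Qbar}{\overline{\mathbb Q}}\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Families of $\GL_2$-type and torsion points]{Parametrizing families of abelian varieties of $\GL_2$-type over curves by torsion points via cyclotomic traces and heights, and the cases of punctured elliptic curves and the $5$-punctured line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zuo parametrized the families of $\GL_2$-type over a $4$-punctured projective line with bad reduction of type-$(1/2)_\infty$ by the torsion points of an elliptic curve. We extend this to every curve over $\Qbar$ and every type of bad reduction, for the families whose trace field has bounded degree over $\Qab$. They are parametrized by the torsion points of finitely many abelian varieties, and the zeros of their Kodaira--Spencer maps are given by rational maps on the universal vector extensions. Two further results need no hypothesis on the trace field. The theorem of Yang--Zuo is the first of an infinite series of explicit statements ``motivic if and only if torsion'' on punctured elliptic curves. On any $5$-punctured line, all but finitely many motivic Higgs bundles of type-$(1/2)_\infty$ come from four punctures.
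\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

Let $X$ be a connected smooth projective complex curve, and let $D\subset X$ be a finite set, possibly empty, such that $U=X\setminus D$ is hyperbolic. Put $\Gamma=\pi_1(U)$. We say that a non-isotrivial abelian scheme $A\to U$ of relative dimension $g$ is \emph{of $\GL_2$-type} if the ring of integers of a totally real field $\bE$ of degree $g$ acts on it. Its first cohomology then splits into \emph{eigen local systems}
\[\rho_\sigma\colon\Gamma\to\SL_2(\bR),\qquad \sigma\colon\bE\hookrightarrow\bR.\]
A local system is \emph{motivic} if, on a dense open set, it occurs in the cohomology of a smooth projective family. We use the same word for the corresponding Higgs bundle.

Fix an integer $M\ge1$. Throughout, the eigenvalues of all local monodromies are $M$-th roots of unity. Fix also a finite cover $X'\to X$, \'etale over $U$, whose ramification indices over $D$ are divisible by $M$, and let $D'$ be the preimage of $D$. The pullback to $X'$ of an eigen local system $\rho$ has a Kodaira--Spencer map
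\begin{equation}\label{eq_KS}
\theta\colon L\xrightarrow{\ \ne0\ }L^{-1}\otimes\Omega^1_{X'}(\log D'),\qquad \deg L>0.
\end{equation}
Write $z(\rho)$ for its zero divisor. By Simpson's correspondence \cite{Sim90}, $z(\rho)$ determines the period map, and hence determines $\rho$ up to a character of order two. So to describe the families is to say which divisors occur.

For $D=\{0,1,\lambda,\infty\}\subset\bP^1$ and $M=2$ one can take for $X'$ the elliptic curve $\pi\colon C_\lambda\to\bP^1$ branched over $D$. \emph{Type-$(1/2)_\infty$} means that the local trace is $-2$ at $\infty$ and $2$ at the other punctures.

\begin{theorem}[Yang--Zuo \cite{YZ23}, Lin--Sheng--Wang \cite{LSW22}]\label{thm_YZ}
A stable graded rank-$2$ parabolic Higgs bundle of degree $0$ and type-$(1/2)_\infty$ on $(\bP^1,\{0,1,\lambda,\infty\})$ is motivic if and only if the zero of its Higgs field is the image of a torsion point of $C_\lambda$.
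\end{theorem}

The ``if'' part is the main theorem of \cite{YZ23}. Lam and Litt \cite{LL23} reproved both parts by middle convolution, and found that the trace fields are real cyclotomic fields. Lam \cite{Lam22} proved finiteness in two cases where $\theta$ is forced to be an isomorphism.

In Theorem \ref{thm_YZ} the moduli space is a line, and the elliptic curve is visible from the start. Yang and Zuo close their introduction by asking whether, with more punctures, the motivic Higgs bundles can still be described by torsion points of some abelian variety. Our first result produces such abelian varieties over any base curve. Let $\bE_\rho$ be the field generated by the traces of $\rho$, and put
\[\delta(\rho)=[\bE_\rho\Qab:\Qab].\]
Thus $\delta=1$ in Theorem \ref{thm_YZ}. For an abelian variety $J$ let $J^\natural$ be its universal vector extension. The maximal compact subgroup of $J^\natural(\bC)$ maps isomorphically to $J(\bC)$, and we identify the two.

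\begin{theorem}\label{thm_main}
Suppose that $U$ is defined over $\Qbar$, and let $B\ge1$. There are finitely many abelian varieties $J_i$, possibly of dimension $0$, and real analytic families $(\rho_{i,P})_{P\in J_i(\bC)}$ of rank-$2$ variations of Hodge structure on $U$, such that:
\begin{enumerate}[$(1).$]
\item Every eigen local system $\rho$ with $\delta(\rho)\le B$ equals $\rho_{i,P}$ for some $i$ and some torsion point $P$.
\item For every torsion point $P$, $\rho_{i,P}$ is an eigen local system with $\delta\le B!$. These are the only motivic local systems that occur in the families.
\item The map $P\mapsto z(\rho_{i,P})$ is the restriction of a rational map $J_i^\natural\dashrightarrow\Sym^{d_i}X'$ which is regular along $J_i(\bC)$.
\end{enumerate}
\end{theorem}

The second result shows that such families are not all pulled back from the $4$-punctured line. Let $C$ be a complex elliptic curve, let $a,b\ge1$ be coprime, and put $m=a+b$. For $P\in C$ consider the divisor
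\[z_P=[a]^*(-P)+[b]^*(P)\]
of degree $a^2+b^2$. Choose $L$ with $L^2\simeq\mO(C[m]-z_P)$, so that $\deg L=ab$. Let $(E_P,\theta_P)$ be the stable Higgs bundle $L\oplus L^{-1}$ on $(C,C[m])$ whose Higgs field has zero divisor $z_P$.

\begin{theorem}\label{thm_elliptic}
The Higgs bundle $(E_P,\theta_P)$ is motivic if and only if $P$ is torsion. In that case it belongs to an abelian scheme of $\GL_2$-type over $C\setminus C[m]$, and its trace field is abelian. If $m\notin\{2,3,4,6\}$, it is not a twist of a pullback of a Higgs bundle of Theorem \ref{thm_YZ}, even on a finite cover.
\end{theorem}

For $a=b=1$ and $C=C_\lambda$ these are the pullbacks under $\pi$ of the Higgs bundles of Theorem \ref{thm_YZ}. A finite pullback does not affect being motivic, so this case is Theorem \ref{thm_YZ} itself.

The third result treats the first open case of the question of Yang and Zuo, with no condition on $\delta$. Let $D\ni\infty$ consist of five points of $\bP^1_\bC$. The Higgs bundles of type-$(1/2)_\infty$ with $L=\mO(\frac12\infty)$ are parametrized, through the two zeros of the Higgs field, by $\Sym^2\bP^1=\bP^2$. For $x\in D$ let $\ell_x\subset\bP^2$ be the line of divisors $x+y$.

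\begin{theorem}\label{thm_five}
Only finitely many points of $\bP^2\setminus\bigcup_{x\in D}\ell_x$ are motivic. A point $x+y\in\ell_x$ is motivic if and only if $y$ is the image of a torsion point of the elliptic curve branched over $D\setminus\{x\}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_main} is not a complete classification. We do not know how to remove the bound on $\delta$, although Section \ref{sec_five} shows that it is automatic in the setting of Theorem \ref{thm_five}. We also do not prove that the rational maps in (3) factor through $J_i$, as they do in Theorems \ref{thm_elliptic} and \ref{thm_five}.
\end{remark}

\begin{question}
For fixed $U$ and $M$, is $\delta$ bounded on the set of all eigen local systems?
\end{question}

\section*{\bf Structure of the paper}

\subsection*{The idea}
The Schwarz lemma bounds all conjugates of the traces of an eigen local system. Cyclotomic traces are therefore short sums of roots of unity, and the local systems are the torsion points of finitely many real tori. The difficulty is to make these tori algebraic. We show that the divisor $z$ at a point of order $N$ has height $O(\log N)$ on average, and that Galois conjugation of divisors respects the group law. A transcendence argument then forces $z$ to satisfy an algebraic addition theorem, and this produces the abelian variety.

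\subsection*{The technical steps}
\begin{itemize}
\item Section \ref{sec_tori} constructs the tori and the Galois action. Combining the theorems of Loxton and Laurent in this way is an idea of Dvornicich--Zannier \cite{DZ07}. Proposition \ref{prop_galois} is in the spirit of Hida's rigidity arguments for Hecke fields \cite{Hid11}.
\item Section \ref{sec_height} bounds the heights, using the Kodaira--Spencer isomorphism of Faltings--Chai and Bost's lower bound for Faltings heights.
\item Section \ref{sec_group} proves Theorem \ref{thm_main}. The auxiliary polynomial and the extrapolation follow the classical method of Gelfond and Schneider.
\item Section \ref{sec_elliptic} proves Theorem \ref{thm_elliptic}. The periods are Riemann--Wirtinger integrals \cite{MW12}, and for $a=b=1$ the construction is that of \cite{LL23}.
\item Section \ref{sec_five} proves Theorem \ref{thm_five}. The non-hyperbolicity used there is due to Deroin--Tholozan \cite{DT19}. Kronecker's theorem plays a similar role in the study of finite braid group orbits; see \cite{CL09}, and \cite{LLL23} for a classification of such orbits.
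\end{itemize}

\section*{Conventions and notation}
\begin{itemize}
\item We regard $\Qbar$ as a subfield of $\bC$. In the proof of Theorem \ref{thm_main}, $F$ is a number field over which $U$, $X'$ and a base point are defined, and $G_F=\Gal(\Qbar/F)$. We enlarge $F$ when needed.
\item For a lattice $\Lambda$ and the torus $T=\Hom(\Lambda,\bC^*)$, we write $T^c$ for the maximal compact subgroup. We identify $T_\tor$ with the group of finite order characters of $\widehat\Lambda$.
\item $\Ch$ is the $\SL_2$-character variety of $\Gamma$. We let $\gamma_1,\dots,\gamma_q$ be the products of distinct generators of $\Gamma$ in increasing order. Every trace is an integral polynomial in their traces.
\item The letters $c,c',\dots$ denote positive constants, which may change from line to line.
\end{itemize}

\section{\bf Torus families and the Galois action}\label{sec_tori}

\subsection{The compact locus of variations of Hodge structure}
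Let $K\subset\Ch(\bC)$ be the set of characters of those $\rho\colon\Gamma\to\SL_2(\bR)$ which admit a non-constant equivariant holomorphic map $\varpi$ from the universal cover of $U$ to the upper half plane. By \cite{Sim90}, such a $\rho$ is irreducible, $\varpi$ is unique, and the Higgs bundle has the form \eqref{eq_KS}. So $z(\rho)$ is defined. The pullback of the hyperbolic area form has total mass $2\pi e(\rho)$ on $U$, where $e(\rho)=2\deg L/\deg(X'/X)$. Let $\mR$ be the set of characters of eigen local systems.

\begin{lemma}\label{lem_K}
\begin{enumerate}[$(1).$]
\item The set $K$ is compact, and $e$ is locally constant on it.
\item A character lies in $\mR$ if and only if its values are algebraic integers and all its Galois conjugates lie in $K$. One can choose the abelian scheme with $[\bE:\bE_\rho]\le2$, and defined over $\Qbar$ if $U$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
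(1) Conjugate $\rho$ so that $\varpi$ sends the base point to $\sqrt{-1}$. The Schwarz lemma then bounds $\rho(\gamma)$ in terms of $\gamma$, so every sequence of pairs $(\rho,\varpi)$ has a convergent subsequence. It also bounds the pulled back area forms by the hyperbolic area form of $U$, so $e$ passes to the limit. The values of $e$ are discrete and positive. Hence the limit map is non-constant.

(2) This is Simpson's criterion \cite{Sim92}. If one period map of $A$ were constant, then all $\rho_\sigma$ would be abelian, all period maps would be constant, and $A$ would be isotrivial. This proves necessity. Conversely, the conditions imply that $\rho(\Gamma)$ spans an order in a totally indefinite quaternion algebra over the totally real field $\bE_\rho$. A totally real quadratic extension $\bE$ splits this algebra. We obtain a local system of $\mO_\bE$-lattices with a polarizable variation of Hodge structure of weight one, hence an abelian scheme by Borel's algebraicity theorem. Spreading out and specializing gives one over $\Qbar$ with the same monodromy.
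\end{proof}

We treat $\rho$ together with its conjugates over $\Qab$. Put $\nu=B!$ and $\mX=\Sym^\nu\Ch$. Embed $\mX$ in an affine space by taking, as \emph{coordinates} of a cycle $\rho_1+\dots+\rho_\nu$, the coefficients of
\begin{equation}\label{eq_chow}
\prod_{i=1}^\nu\Big(u_0+\sum_{j=1}^qu_j\tr\rho_i(\gamma_j)\Big).
\end{equation}
Let $\mM\subset\Sym^\nu\mR$ be the set of cycles defined over $\Qab$. Every $\rho\in\mR$ with $\delta(\rho)\le B$ occurs in such a cycle. By Lemma \ref{lem_K}, a cycle is in $\mM$ if and only if its coordinates are cyclotomic integers and all its conjugates lie in the compact set $\Sym^\nu K$. We extend $z$ to cycles additively. On a first reading one may take $B=1$.

\subsection{Torus families}
\begin{lemma}\label{lem_dense}
Let $T$ be a torus, and let $\varphi\colon T\to\mX$ be given by Laurent polynomials whose coefficients are cyclotomic integers. Suppose that $\varphi$ sends a Zariski dense set of torsion points into $\mM$. Then $\varphi(T^c)\subset\Sym^\nu K$ and $\varphi(T_\tor)\subset\mM$.
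\end{lemma}
\begin{proof}
The set $T_\tor\cap\varphi^{-1}(\mM)$ is Galois stable over a number field. By equidistribution of torsion points \cite{Bil97} it is dense in $T^c$. This gives the first inclusion, for $\varphi$ and for all its Galois conjugates. The second inclusion follows from the description of $\mM$ above.
\end{proof}

\begin{definition}
A \emph{torus family} is a morphism $\varphi\colon T\to\mX$ with $\varphi(T_\tor)\subset\mM$, such that the exponents occurring in its coordinates generate $\Lambda$. An \emph{embedding} of torus families is a homomorphism followed by a torsion translation, compatible with the maps to $\mX$. A torus family is \emph{maximal} if each of its embeddings into a torus family is an isomorphism.
\end{definition}

The condition on exponents can always be achieved by passing to a quotient of $T$. It makes every embedding a closed immersion, and it says that no non-trivial translation preserves $\varphi$.

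\begin{proposition}\label{prop_tori}
The coefficients of a torus family are cyclotomic integers. Up to isomorphism there are finitely many maximal torus families. Every torus family, and in particular every point of $\mM$, embeds in one of them.
\end{proposition}
\begin{proof}
Let $\sum_\alpha c_\alpha x^\alpha$ be a coordinate of $\varphi$. Fourier inversion on $T[N]$, for two large coprime values of $N$, shows that the $c_\alpha$ are cyclotomic integers. All conjugates of $\varphi$ are bounded on the torsion points by a constant independent of $\varphi$. So Parseval's formula gives
\begin{equation}\label{eq_parseval}
\sum_\alpha|\sigma c_\alpha|^2\le c\qquad\text{for all }\sigma\in\Gal(\Qbar/\bQ).
\end{equation}
For a non-zero algebraic integer the mean of $|\sigma c_\alpha|^2$ is at least $1$. Hence there are at most $c$ terms.

Loxton's theorem \cite{Lox72} says that a cyclotomic integer with bounded conjugates is a sum of boundedly many roots of unity. After adding vanishing sums of two or three roots of unity, each coordinate is a sum of exactly $l$ terms $\zeta x^\alpha$, with $\zeta$ a root of unity and $l$ independent of $\varphi$. Thus $\varphi$ factors, by a homomorphism and a torsion translation, through one fixed map $\Sigma$, which sends $(\bG_m^l)^s$ to $\bA^s$ by summing each block.

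By Laurent's theorem \cite{Lau84}, the Zariski closure of the set of torsion points in $\Sigma^{-1}(\mM)$ is a finite union of torsion cosets. By Lemma \ref{lem_dense}, each coset has a quotient which is a torus family. Every torus family embeds in one of these.
\end{proof}

\subsection{The Galois action}
From here to the end of Section \ref{sec_group}, $U$ is defined over $F$. Let $k$ be a cyclotomic field containing the coefficients of a set of representatives of the maximal families. We assume $k\subset F$.

If $\rho\in\mR$ comes from $(A,\sigma)$ and $\tau\in G_F$, let $\tau\rho\in\mR$ come from $(\tau A,\sigma)$. For every embedding $\Qbar\hookrightarrow\Qbar_\ell$, comparison with \'etale cohomology gives
\begin{equation}\label{eq_ladic}
\tr(\tau\rho)(\gamma)=\tr\rho(\tau^{-1}\gamma),\qquad\gamma\in\widehat\Gamma.
\end{equation}
So $\tau\rho$ depends only on $\rho$. This action commutes with the conjugation of coefficients $\rho\mapsto\rho^\tau$, which replaces $\sigma$ by $\tau\sigma$. In particular it preserves $\mM$. Applying $\tau$ to the equations of the Kodaira--Spencer map changes both $A$ and $\sigma$, so
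\begin{equation}\label{eq_zgal}
\tau\big(z(\rho)\big)=z\big((\tau\rho)^\tau\big).
\end{equation}

\begin{proposition}\label{prop_galois}
Let $(T,\varphi)$ be a maximal family with coefficients in $k$. After enlarging $F$, there is a continuous action of $G_F$ on $\widehat\Lambda$ such that
\begin{equation}\label{eq_linear}
\tau\varphi(\chi)=\varphi(\chi\circ\tau^{-1})
\end{equation}
for all $\chi\in T_\tor$. The same identity holds for all continuous $\ell$-adic characters of $\widehat\Lambda$, the left side being defined by \eqref{eq_ladic}.
\end{proposition}
\begin{proof}
Fix $\tau\in G_F$. We first show that $\tau\varphi$ is again given by finite sums of monomials.

Let $f$ be a coordinate. The function $\chi\mapsto f(\tau\varphi(\chi))$ on $T[N]$ commutes with $\Gal(\Qbar/k)$, so it is an element $\xi_N\in k[\Lambda/N\Lambda]$. In \eqref{eq_chow}, replace each $\gamma_j$ by a sequence in $\Gamma$ tending to $\tau^{-1}\gamma_j$. This gives regular functions $f_1,f_2,\dots$ on $\mX$. The Laurent polynomials $f_i\circ\varphi$ take integral values at torsion points, so their coefficients are integral. By \eqref{eq_ladic}, their restrictions to $T[N]$ tend to $\xi_N$ at every finite place. Hence $\xi_N\in\mO_k[\Lambda/N\Lambda]$.

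The estimate \eqref{eq_parseval} holds for $\xi_N$, so the number of terms of $\xi_N$ is bounded independently of $N$. The $\xi_N$ are compatible, and therefore come from a finite sum $\xi\in\mO_k[\widehat\Lambda]$. Let $\Lambda_\tau\subset\widehat\Lambda$ be the lattice generated by the exponents of these sums, and let $T_\tau$ be its torus. We obtain a homomorphism $T_\tor\to(T_\tau)_\tor$ with Zariski dense image, and a morphism $T_\tau\to\mX$ which induces $\tau\varphi$. By Lemma \ref{lem_dense}, $T_\tau$ is a torus family. The homomorphism is injective, because no translation preserves $\varphi$. So $\dim T\le\dim T_\tau$.

Next we show that $T_\tau$ is maximal of the same dimension as $T$. Embed it in a maximal family $T'$, and put $T''=(T')_{\tau^{-1}}$. The composite $T_\tor\to T''_\tor$ is compatible with the maps to $\mX$. It is a torsion translate of the map dual to some $\Lambda''\to\widehat\Lambda$, whose image contains $\Lambda$. As $\widehat\Lambda/\Lambda$ is torsion free, this image retracts onto $\Lambda$. Composing with a retraction gives an embedding $T\to T''$, which is an isomorphism by maximality. Thus
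\[\dim T\le\dim T_\tau\le\dim T'\le\dim T''=\dim T.\]
So $T_\tau\simeq T'$ is maximal, and $T_\tor\simeq(T_\tau)_\tor$.

If two torus families with coefficients in $k$ differ by a torsion translation, that translation is defined over $k$. Hence maximal families with coefficients in $k$ fall into finitely many classes under isomorphisms of \emph{groups}, and $G_F$ permutes these classes. Consider the closed subgroup of pairs $(\tau,g)\in G_F\times\Aut(\widehat\Lambda)$ with $\tau\varphi(\chi)=\varphi(\chi\circ g^{-1})$ for all torsion $\chi$. Its image in $G_F$ has finite index. Its kernel is finite, since it permutes the exponents of $\varphi$. So it has an open subgroup which is the graph of the required action. The last assertion follows from the convergence of $f_i\circ\varphi$ to $\xi$ in the completed group ring.
\end{proof}

For $\chi\in T_\tor$ we now write $z(\chi)=z(\varphi(\chi))$ and $\tau\chi=\tau\circ\chi\circ\tau^{-1}$. Then $G_F$ acts on $T_\tor$ by group automorphisms, and \eqref{eq_zgal} becomes
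\begin{equation}\label{eq_equiv}
\tau\big(z(\chi)\big)=z(\tau\chi).
\end{equation}

\section{\bf Heights of the zeros of Kodaira--Spencer maps}\label{sec_height}

Fix a finite map $t\colon X'\to\bP^1$ of degree $n$ over $F$. For an effective divisor $z$ put $h(z)=\sum_{y\in z}h(t(y))$, where $h$ on the right is the absolute logarithmic height. This is a height on $\Sym^dX'$ for an ample line bundle.

\begin{proposition}\label{prop_height}
Let $B'\ge1$ and $N\ge2$, and let $\rho\in\mR$ satisfy $[\bE_\rho(\zeta_N):\bQ(\zeta_N)]\le B'$. Then the mean of $h(z(\rho'))$ over the Galois conjugates $\rho'$ of the character $\rho$ is at most $c\log N$, with $c$ independent of $\rho$ and $N$.
\end{proposition}

For a torus family, $\varphi(T[N])$ is defined over $k(\zeta_N)$ and is stable under $\Gal(\Qbar/k)$. Heights are non-negative, so the proposition implies
\begin{equation}\label{eq_mean}
\frac1{\#T[N]}\sum_{\chi\in T[N]}h(z(\chi))\le c\log N.
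\end{equation}

Let $\rho$ come from $A$, with $[\bE:\bE_\rho]\le2$ and $g=[\bE:\bQ]$. We need two local lemmas. In both, $\mK$ is a complete discretely valued field of characteristic $0$ and residue characteristic $p$, containing $\zeta_p$. Its residue field may be imperfect. For a continuous derivation $\partial$ of $\mK$ put $\|\partial\|_\mK=\sup_{a\ne0}|\partial a|/|a|$.

\begin{lemma}\label{lem_der}
If $\mL/\mK$ is a finite Galois extension whose wild inertia group has order $p^j$, then $\|\partial\|_\mL\le|p|^{-2j}\|\partial\|_\mK$.
\end{lemma}
\begin{proof}
An unramified extension has an orthonormal basis of powers of an element $y$ whose minimal polynomial has unit derivative at $y$. Differentiating that polynomial gives $|\partial y|\le\|\partial\|_\mK$, so the norm does not change.

The inertia group is solvable. So it remains to treat $\mK(y)$ with $y^r=u\in\mK$, where $r$ is prime and $\zeta_r\in\mK$. For $a=\sum_{i<r}a_iy^i$, projection to the eigenspaces gives $|a_iy^i|\le|a|/|r|$. Also $\partial y/y=\partial u/(ru)$. So the norm grows by a factor at most $|r|^{-2}$.
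\end{proof}

\begin{lemma}\label{lem_wild}
Suppose that $\mK$ contains a field of definition of the generic fiber of $A$ with its $\mO_\bE$-action, and let $\ell\ne p$. The order of the image $\Pi$ of wild inertia in $\Aut(T_\ell A)$ divides $N_0N$, where $N_0=2\cdot(8B')!$.
\end{lemma}
\begin{proof}
The group $\Pi$ is a finite $p$-group. Over a Galois extension $A$ has semistable reduction, and inertia acts $\mO_\bE$-linearly on the connected special fiber $A_0$ \cite[Exp.~IX]{SGA7}. The toric rank of $A_0$ is $0$ or $g$. If it is $g$, then $\Pi$ acts on the character group by roots of unity of $\bE$, so $\Pi\subset\{\pm1\}$.

Otherwise $\Pi\subset\End^0_\bE(A_0)^\times$. For a place $\mathfrak l\mid\ell$, the algebra $\End^0_\bE(A_0)\otimes_\bE\bE_{\mathfrak l}$ embeds in $M_2(\bE_{\mathfrak l})$. By the Weil pairing $\Pi\subset\SL_2(\bE_{\mathfrak l})$, so $\Pi$ is cyclic or generalized quaternion. An element of order $p^j$ generates a commutative semisimple $\bE$-algebra of dimension at most $2$, whence $[\bE(\zeta_{p^j}):\bE]\le2$. So $\zeta_{p^j}$ has degree at most $4B'$ over $\bQ(\zeta_N)$. This gives $p^j/\gcd(p^j,N)\le8B'$.
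\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_height}]
Let $Q\in F[t]$ be a monic polynomial vanishing at the finite branch values of $t$ and at the finite points of $t(D')$. We may translate and rescale $t$ so that no conjugate of a root of $Q$ lies in $|t|\le2$. Put $\partial=d/dt$, and let $U^\circ\subset X'$ be the locus $Q(t)\ne0,\infty$.

By Zarhin's trick $A'=(A\times A^t)^4$ is principally polarized. Let $\mH$ be the determinant of its Hodge bundle on $U^\circ$, and let
\[s=\det\theta_{A'}(\partial)\in H^0(U^\circ,\mH^{-2}).\]
Then $\operatorname{div}s=8\sum_\sigma z(\rho_\sigma)|_{U^\circ}$. Put $\beta(t)=\prod_{y\in\operatorname{div}s}(t-t(y))$. The degree of $z(\rho_\sigma)$ is bounded, so the points outside $U^\circ$ contribute $O(1)$ to its height. Hence it suffices to prove
\begin{equation}\label{eq_goal}
\sum_vn_v\log|\beta|_v\le cg\log N.
\end{equation}
Here $v$ runs over the places of a large number field, $n_v$ are the normalized local degrees, and $|\beta|_v$ is the Gauss norm or the Mahler measure.

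Give $\mH$ the metrics that define the stable Faltings height $h_{\mathrm{Fal}}$. The function
\[\psi_v(a)=\sum_{t(x)=a}\log\|s(x)\|_v-\log|\beta(a)|_v\]
is the logarithmic norm of the nowhere vanishing section $\mathrm{Nm}(s)/\beta$. In particular it is defined at $a=0$. By Bost's theorem (see \cite{GR14}), $h_{\mathrm{Fal}}$ is at least $-c$ times the dimension, with $c$ absolute. So
\begin{equation}\label{eq_bost}
\sum_vn_v\psi_v(0)=2\sum_{t(x)=0}h_{\mathrm{Fal}}(A'_x)\ge-cg.
\end{equation}

\emph{Archimedean places.} Here $\|s\|_v=c^g\prod_\sigma(|\partial\varpi_\sigma|/\operatorname{Im}\varpi_\sigma)^8$. So $\psi_v$ is subharmonic on $|t|<2$, and the Schwarz lemma gives $\log\|s\|_v\le cg$ on $|t|=1$. Hence
\begin{equation}\label{eq_arch}
\psi_v(0)\le cg-\log|\beta|_v.
\end{equation}

\emph{Finite places.} We use two theorems of Faltings--Chai \cite[Ch.~IV and V]{FC90}. The first says that, on a toroidal compactification of the moduli space with level $\ell\ge3$ over $\bZ[\zeta_\ell,1/\ell]$, the Kodaira--Spencer map identifies the symmetric square of the Hodge bundle with the logarithmic $1$-forms. Let $\mL$ be a complete discretely valued extension of the function field, over which $A'[\ell]$ is rational and $\ell$ is a unit. The classifying map extends to $\mO_\mL$. For $0\ne a\in\mO_\mL$, the values of $da$ and $d\log a$ on $\partial$ are bounded by $\|\partial\|_\mL$. Hence
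\begin{equation}\label{eq_KSbound}
\|s\|\le\|\partial\|_\mL^{8g}.
\end{equation}
Let $w$ be a valuation of the function field of $X'$ above the $v$-adic Gauss norm in $t$. For the Gauss norm $\|\partial\|=1$. Apply Lemma \ref{lem_der} first to the Galois closure of $t$, and then to the field generated by $A'[\ell]$, with $\ell\in\{3,5\}$. With Lemma \ref{lem_wild} this gives
\begin{equation}\label{eq_gauss}
\log\|s\|_w\le-16g\log|n!\,N_0N|_v.
\end{equation}

The second theorem says that some power $\mH^{2r}$ is generated by global sections $f_j$ on the compactified moduli stack over $\bZ$. The $F_j=s^rf_j$ are regular functions on $U^\circ$, and $\|s\|^r=\max_j|F_j|$ at every non-archimedean valuation. At the points above the roots of $Q$ the derivation $Q\partial$ has norm at most $1$. So \eqref{eq_KSbound} shows that the $Q^{8gr}F_j$ are integral over $\Qbar[t]$. Introduce variables $u_j$ and write
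\[\mathrm{Nm}\Big(\sum_ju_jQ^{8gr}F_j\Big)=\beta^r\sum_IG_I(t)u^I.\]
The $G_I$ are polynomials, since each $F_j$ vanishes along $r\operatorname{div}s$. So $|G_I(0)|_v\le|G_I|_v$. We evaluate the maximum over $I$ of each side by Gauss's lemma, and use \eqref{eq_gauss}. This gives
\begin{equation}\label{eq_fin}
\psi_v(0)\le8gn\Big(\log\frac{|Q|_v}{|Q(0)|_v}-2\log|n!\,N_0N|_v\Big)-\log|\beta|_v.
\end{equation}
Summing \eqref{eq_arch} and \eqref{eq_fin} over $v$ and comparing with \eqref{eq_bost} proves \eqref{eq_goal}.
\end{proof}

\section{\bf Constructing abelian varieties from torus families by an addition theorem}\label{sec_group}

We now prove Theorem \ref{thm_main}. By Proposition \ref{prop_tori} it suffices to treat one maximal family $(T,\varphi)$, and we may assume $\dim T>0$. Let $Z$ be the normalization of an irreducible component of $T\times_\mX\Ch^\nu$. It is a finite Galois cover of $T$, on which $\varphi=\rho_1+\dots+\rho_\nu$ with morphisms $\rho_i\colon Z\to\Ch$. Let $Z^c$ be the preimage of $T^c$. Then $\rho_i(Z^c)\subset K$ by Lemma \ref{lem_dense}.

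\subsection*{{\bf Step 1).} Analytic continuation of the zero divisor}
\begin{lemma}\label{lem_mero}
Each $z\circ\rho_i$ extends from $Z^c$ to a meromorphic map $Z\dashrightarrow\Sym^{d_i}X'$ which is holomorphic near $Z^c$. Consequently $z$ extends to a meromorphic map on $T$ which is holomorphic near $T^c$.
\end{lemma}
\begin{proof}
In $Z\times_{\Ch}\Hom(\Gamma,\SL_2)$ take the closure of the locus of irreducible representations, and let $R$ be its normalization. The map $R\to Z$ is surjective, and is a $\mathrm{PGL}_2$-torsor near $Z^c$. Over $R$, the Deligne extensions to $X'$ form a holomorphic family of logarithmic connections $\mV$ of degree $0$.

Let $l$ be the largest value of $\deg L$ on $Z^c$. The space $R'$ of rank-one subsheaves of degree $l$ in the bundles $\mV$ is proper over $R$. Consider a point of $R$ above $Z^c$ with $\deg L=l$. There $L$ is the maximal destabilizing subsheaf and $\Hom(L,\mV/L)=0$, so the fiber of $R'$ is one reduced point. Hence $R'\to R$ is a closed immersion nearby. Its image contains all nearby points above $Z^c$, and these lie in no proper analytic subset. So it is an isomorphism there. By properness it is surjective, which forces $\deg L=l$ on all of $Z^c$.

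One component of $R'$ is therefore bimeromorphic to $R$. On it, the zeros of the second fundamental form of the subsheaf define a meromorphic map. This map is invariant under conjugation. It descends to $Z$ in codimension one by using local multisections of $R\to Z$, and then everywhere by Levi's extension theorem. The sum over $i$ is invariant under the covering group of $Z\to T$.
\end{proof}

\subsection*{{\bf Step 2).} An algebraicity criterion}
\begin{lemma}\label{lem_alg}
Let $S=(\bR/\bZ)^n$, and let $\pi\colon\bR^n\to\bC^r$ be linear. Let $\Psi\colon S\to\bP^s(\bC)$ be locally the composite of $\pi$ with a holomorphic map. Suppose that for every $N\ge2$ the set $\Psi(S[N])$ consists of algebraic points and is $G_F$-stable, and that the mean of $h\circ\Psi$ on $S[N]$ is $O(\log N)$. Then the Zariski closure of $\Psi(S)$ has dimension at most $r$.
\end{lemma}
\begin{proof}
Suppose not. Then some $r+2$ homogeneous coordinates satisfy no homogeneous relation on $\Psi(S)$. Cover $S$ by finitely many small cubes. Near each cube, lift $\Psi$ to the composite of $\pi$ with a holomorphic map to $\bC^{s+1}\setminus\{0\}$ that is bounded on a much larger polydisc. For a form $\Phi$, let $\|\Phi\|$ be the maximum of $|\Phi\circ\Psi|$ on the cubes.

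\emph{The auxiliary form.} Let $d$ be large, and put $\epsilon=1/(2r+2)$. There are at least $\exp(cd^{r+2})$ forms of degree $d$ in the chosen coordinates with integer coefficients in $[0,e^d]$. On the polydiscs they have $O(d^{(1+\epsilon)r})$ Taylor coefficients of order less than $d^{1+\epsilon}$, each of size $e^{O(d)}$. Up to an error $\exp(-d^{1+\epsilon})$, these coefficients take at most $\exp(O(d^{r+3/2}))$ values. By the box principle, the difference of two of the forms is a form $\Phi\ne0$ with
\[\|\Phi\|\le e^{-Y},\qquad Y\ge cd^{1+\epsilon}.\]
We show that any such bound implies $\|\Phi\|\le e^{-2Y}$. Iterating gives $\Phi\circ\Psi=0$, a contradiction.

\emph{Vanishing at torsion points.} Let $x$ be a torsion point with $\Phi(\Psi(x))\ne0$. All $G_F$-conjugates of $\Psi(x)$ lie in $\Psi(S)$, so the product formula gives
\[Y/[F:\bQ]\le d\,h(\Psi(x))+O(d).\]
Put $N=\lfloor\exp(Y/c'd)\rfloor$ with $c'$ large. By the bound on the mean height, $\Phi\circ\Psi$ vanishes at half or more of the points of $S[N]$ in each cube.

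\emph{Extrapolation.} Let $f$ be holomorphic with $|f|\le1$ on the large polydisc around a cube, and suppose that $f$ vanishes at a fixed positive proportion of the grid points of the cube. We claim that $|f|\le\exp(-N^\kappa)$ on the cube for large $N$, with $\kappa=\kappa(n)>0$. In one variable, if $|f|\le\eta$ at $j$ grid points, Lagrange interpolation with Cauchy's remainder gives $|f|\le2^{-j}+(cN)^j\eta$. This proves the case $n=1$. In general, a positive proportion of the slices on which the last variable is constant contain a positive proportion of zeros. On them $|f|\le\exp(-N^{\kappa'})$ by induction. Interpolating in the last variable with $j=\lfloor N^{\kappa'/2}\rfloor$ proves the claim.

Thus $\|\Phi\|\le\exp(O(d)-N^\kappa)$. For $d$ large this is at most $e^{-2Y}$, for all $Y\ge cd^{1+\epsilon}$.
\end{proof}

\subsection*{{\bf Step 3).} The algebraic group}
View $z$ as a meromorphic map on $\operatorname{Lie}T$. Let $V$ be the quotient of $\operatorname{Lie}T$ by the subspace of directions in which $z$ is constant, and put $r=\dim V$. Torsion points are dense in the compact group $T^c$. So there are torsion points $t_1=1,t_2,\dots,t_l$ such that
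\[\Psi(\chi)=\big(z(t_1\chi),\dots,z(t_l\chi)\big)\]
induces, near each point of $T^c$, an immersion of an open subset of $V$. Enlarge $F$ so that it fixes the $t_i$.

By \eqref{eq_equiv} and \eqref{eq_mean}, Lemma \ref{lem_alg} applies to $\Psi$. So the Zariski closure of its image has dimension $r$. Since $G_F$ acts on $T_\tor$ by group automorphisms, the lemma also applies to
\[(\chi,\chi')\longmapsto\big(\Psi(\chi),\Psi(\chi'),\Psi(\chi\chi')\big),\]
and the closure of its image has dimension at most $2r$. Hence $\Psi(u+u')$ is algebraic over $\Psi(u)$ and $\Psi(u')$, as meromorphic maps on $V\times V$.

We use the theorem of Weierstrass and Painlev\'e on addition theorems; for a modern proof see \cite{BVO19}. It says that if $r$ algebraically independent meromorphic functions on $V=\bC^r$ admit an algebraic addition theorem, then they are algebraic over $\bC(G)$ for a connected commutative algebraic group $G$ with Lie algebra $V$. So $z$ is algebraic over $\bC(G)$.

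Let $G'$ be the normalization of $G$ in $\bC(G)(z)$. As $z$ is single valued on $V$, the finite cover $G'\times_GV\to V$ has a section. Its components are permuted transitively by $\pi_1(G)$, so they are all sections. Thus $G'\to G$ is \'etale, hence an isogeny. Replace $G$ by $G'$, and then by its quotient by the finite stabilizer of $z$. Now $z$ is a rational map on $G$ with trivial stabilizer. The kernel of $\operatorname{Lie}T\to T$ consists of periods of $z$, so we get a surjective holomorphic homomorphism
\[p\colon T\to G(\bC).\]
The rational map $z$ is regular along $p(T^c)$, and $p(T_\tor)$ is Zariski dense. The kernel of $p$ on $T^c$ is finite. Indeed $z(\chi)$ leaves only finitely many possibilities for $\varphi(\chi)$, so the identity component of that kernel preserves $\varphi$.

The translates of $z$ by $p(T_\tor)$ separate general points of $G$. So after adding more $t_i$, the map $\Psi$ is birational on $G$. Let $F'\subset\bC$ be a finitely generated field containing $F$, over which all these data are defined. For $\tau\in\Aut(\bC/F')$, equation \eqref{eq_equiv} gives
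\begin{equation}\label{eq_pequiv}
\tau\big(p(\chi)\big)=p(\tau\chi)
\end{equation}
for all torsion $\chi$ such that the inverse of $\Psi$ is regular at $\Psi(\chi)$. These $\chi$ generate $T_\tor$, so \eqref{eq_pequiv} holds on all of $T_\tor$.

\subsection*{{\bf Step 4).} The group is a vector extension of an abelian variety}
Enlarging $F'$, write $G$ as an extension of an abelian variety $J_0$ by $\bG_m^a\times\bG_a^b$. Put $H=H_1(T^c,\bQ)\subset H_1(G,\bQ)$. By \eqref{eq_pequiv}, $H\otimes\bQ_\ell$ is Galois stable.

First, $H$ meets $H_1(\bG_m^a,\bQ)$ trivially. Otherwise there is a cocharacter $v\ne0$ of $T$ on whose torsion points Galois acts by the cyclotomic character. Then $v\in\Hom(\widehat\Lambda,\bZ_\ell)$ is Galois invariant. Choose a torsion point over which $Z$ is \'etale and at which some $\rho_i$ has non-zero derivative along $v$. By \eqref{eq_linear}, this derivative is a class in $H^1(U_{\Qbar},\ad\rho_i)$ fixed by an open subgroup of $G_F$. But $\ad\rho_i$ is pure of weight $0$, so this group has weights at least $1$ by \cite{Del80}. This is a contradiction.

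So $H$ embeds in $H_1(J_0,\bQ)$. By Faltings' isogeny theorem over finitely generated fields \cite{FW84}, $H\otimes\bQ_\ell$ is the image of an element of $\End(J_0)\otimes\bQ_\ell$. The condition of having image in $H$ is linear over $\bQ$, so $H$ is a sum of images of endomorphisms. It is therefore the homology of an abelian subvariety, which is $J_0$ by Zariski density. Hence $T^c\to J_0(\bC)$ is a finite covering. It makes $T^c$ into an abelian variety $J$, and identifies $T_\tor$ with $J_\tor$ as Galois modules.

Finally $a=0$. Indeed $H\otimes\bQ_\ell$ splits the rational Tate module of $G/\bG_a^b$. By Kummer theory and the finite generation of $J_0^t(F')$, the class of this extension of $J_0$ is torsion. If $a>0$, then $G$ has a non-trivial character. For reasons of weight it kills $H$, and this contradicts the density of $p(T_\tor)$.

Thus $G$ is a vector extension of $J_0$, and $J\to J_0$ lifts to an algebraic homomorphism $J^\natural\to G$. Both $T$ and $J^\natural(\bC)$ are complexifications of $T^c$. So $T=J^\natural(\bC)$, and $z$ is a rational map on $J^\natural$.

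\subsection*{{\bf Step 5).} Proof of Theorem \ref{thm_main}}
By Step 4, $T$ is the torus of rank-one local systems on the dual abelian variety $J^t$, and the Galois action on $\widehat\Lambda$ is the natural action on its fundamental group. We use the following theorem of Esnault--Kerz \cite[Theorem 1.2]{EK20}. Suppose that the set of continuous $\ell$-adic characters lying in a closed subvariety of $T$ is stable under an open subgroup of the Galois group. Then each component containing such a character is a torsion translate of a subtorus attached to a quotient Hodge structure. In particular, that component has even codimension. For a subvariety defined over $\Qbar$, every component contains such a character when $\ell$ is large.

By \eqref{eq_linear} the theorem applies to the locus where the cycle $\varphi(\chi)$ has fewer distinct entries than at the generic point. So $Z\to T$ is \'etale in codimension one, hence \'etale by purity. Thus $Z=J_1^\natural(\bC)$ and $Z^c=J_1(\bC)$ for an isogeny $J_1\to J$. We take $\rho_1,\dots,\rho_\nu$, restricted to $J_1(\bC)$, as our families.

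Each $z\circ\rho_i$ is meromorphic on $Z$. It is algebraic over $\bC(J_1^\natural)$, because it is a subdivisor of $z$. So it is rational, and it is regular along $J_1(\bC)$ by Lemma \ref{lem_mero}. This is (3). Assertion (1) and the first half of (2) follow from Proposition \ref{prop_tori} and the definition of $\mM$.

Finally let $\rho$ be a motivic member of one of the families. Its traces are algebraic, and its $\ell$-adic realization is fixed by an open subgroup of $G_F$. So the theorem of Esnault--Kerz applies to the non-empty subvariety of those $\chi\in T$ for which $\rho$ occurs in $\varphi(\chi)$. This subvariety therefore contains a torsion point, which proves the second half of (2).\qed

\section{\bf Explicit families over punctured elliptic curves}\label{sec_elliptic}

This section proves Theorem \ref{thm_elliptic}. Write $C=\bC/\Lambda$ and $U=C\setminus C[m]$. Here $\sigma$ denotes the Weierstrass function of $\Lambda$.

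\subsection*{{\bf Step 1).} The local systems}
By the transformation law of $\sigma$, and because $mab$ is even,
\[f(u,w)=\frac{\sigma(u-bw)^a\,\sigma(u+aw)^b}{\sigma(u)^m\,\sigma(w)^{mab}}\]
is a rational function on $C\times C$. The monodromy of $f^{-1/m}$ defines a local system of finite order on the complement of the curves $u=bw$ and $u=-aw$. Let $\bL_\chi$ be its twist by a character $\chi$ of $\Lambda$ in the variable $u$. For $w\in U$ the two punctures $bw$ and $-aw$ are distinct, and the monodromy around each is non-trivial. So the groups
\[H^1\big(C\setminus\{bw,-aw\},\bL_\chi\big)\]
form a local system $\bV_\chi$ of rank $2$ on $U$. For unitary $\chi$ it is a polarized complex variation of Hodge structure.

\subsection*{{\bf Step 2).} The Kodaira--Spencer map}
Given $P$, choose $\kappa\in\bC$ so that the multiplier $\chi$ of $\sigma(u-P)e^{\kappa u}/\sigma(u)$ is unitary. The map $P\mapsto\chi$ is a group isomorphism from $C$ to the unitary characters. Put $P'=(b-a)w-P$. The spaces of square integrable holomorphic $1$-forms with values in $\bL_\chi$ and in its dual are one-dimensional. They are spanned by
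\begin{align*}
\Omega&=\sigma(u-bw)^{-a/m}\sigma(u+aw)^{-b/m}\sigma(u-P)\,e^{\kappa u}\,du,\\
\Omega'&=\sigma(u-bw)^{-b/m}\sigma(u+aw)^{-a/m}\sigma(u-P')\,e^{-\kappa u}\,du.
\end{align*}
The elliptic function $\Omega\Omega'/du^2$ has at most simple poles, at $bw$ and $-aw$. The residues there are $R(w)$ and $-R(w)$, where
\[R(w)=\frac{\sigma(bw-P)\,\sigma(aw+P)}{\sigma(mw)}.\]
The Kodaira--Spencer map is given by the cup product of $\partial_w\Omega$ with $\Omega'$. Up to a constant, this is the sum over the punctures of the residues of $\Omega'\int\partial_w\Omega$. At a puncture moving with velocity $v$, the local primitive $\int\partial_w\Omega$ equals $-v\,\Omega/du$ up to terms that contribute no residue. So the sum is $-bR-aR=-mR$.

As $w$ tends to a point of $C[m]$ the punctures collide, and their exponents add up to $-1$. So the norms of $\Omega$ and $\Omega'$ are bounded below and grow at most logarithmically. These forms therefore generate the extended Hodge bundles, and all parabolic weights are $0$. As a logarithmic form, $R(w)\,dw$ has zero divisor $z_P$. Hence the Higgs bundle of $\bV_\chi$ is $(E_P,\theta_P)$ twisted by a line bundle of degree $0$. By \cite{Sim90}, the local system $\rho_P$ of $(E_P,\theta_P)$ is the twist of $\bV_\chi$ by a square root of $(\det\bV_\chi)^{-1}$.

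\subsection*{{\bf Step 3).} Torsion points are motivic}
If $P$ is torsion, then $\bL_\chi$ has finite order, and $\bV_\chi$ occurs in the cohomology of a family of cyclic covers of $C$. So it is motivic, it is defined over a cyclotomic field, and its determinant has finite order. Thus $\rho_P$ is motivic with abelian trace field. At most one point of $C[m]$ lies on $z_P$, so some local monodromy is a non-trivial unipotent. No conjugate of $\rho_P$ is then unitary, and $\rho_P\in\mR$ by Lemma \ref{lem_K}.

For any coprime $a',b'\ge1$ with $a'+b'=m$, some Galois conjugate of $\bL_\chi$ has local exponents $-a'/m$ and $-b'/m$. In the coordinate $u+(b'-b)w$ it is a local system of the above kind for $(a',b')$, up to a character in $w$. So $\rho_P$ has a conjugate with $\deg L=a'b'$. If $m\notin\{2,3,4,6\}$, these degrees are not all equal. In Theorem \ref{thm_YZ} all conjugates have the same degree, and pullbacks and twists preserve this property. This proves the last assertion of Theorem \ref{thm_elliptic}.

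\subsection*{{\bf Step 4).} Motivic points are torsion}
Let $\chi$ be any character, and let $\omega\in\Lambda$ be primitive with $\chi(\omega)^m\ne1$. Move $w$ along a general closed geodesic of class $\omega$. The punctures then move along two disjoint parallel circles. Cut $C$ between these circles into two annuli, each containing one puncture. The holonomy along the cuts is non-trivial. So by Mayer--Vietoris, $\bV_\chi$ splits along the loop into the one-dimensional cohomology groups of the two punctured annuli.

The loop rotates the annuli $b$ and $-a$ times. Its eigenvalues are thus $\chi(\omega)^{b}$ and $\chi(\omega)^{-a}$, up to $m$-th roots of unity and a common inversion. Their ratio is $\chi(\omega)^{\pm m}$ times an $m$-th root of unity. In particular, $\ad\bV_\chi$ leaves only finitely many possibilities for $\chi$.

Now suppose that $\rho_P$ is motivic. Then so is $\ad\bV_\chi$. The ratios above and their inverses are algebraic integers, so the values of $\chi$ are units, and $\chi$ defines an $\ell$-adic character of $\widehat\Lambda$. Over a suitable finitely generated field, the Galois group fixes $\ad\bV_\chi$, and the construction $\chi\mapsto\bV_\chi$ is Galois equivariant. So $\chi$ has a finite orbit. The coinvariants of $\widehat\Lambda$ under an open subgroup are finite \cite{KL81}. Hence $\chi$ and $P$ are torsion.\qed

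\section{\bf The $5$-punctured projective line}\label{sec_five}

\begin{proof}[Proof of Theorem \ref{thm_five}]
A point lies on $\ell_x$ exactly when the local monodromy at $x$ is scalar. After a quadratic twist if $x=\infty$, the local system is then one of those in Theorem \ref{thm_YZ} for $D\setminus\{x\}$. This gives the second assertion.

Let $\rho$ be a motivic point off the five lines. It has non-trivial unipotent monodromy, so no conjugate is unitary and $\rho\in\mR$. For each conjugate, $e$ is odd and the Higgs field has $3-e$ zeros on $\bP^1$. Only one Higgs bundle has $e=3$. After discarding its finitely many conjugates, we may assume that $e=1$ for all conjugates of $\rho$.

For a standard system of loops, let $g_1,\dots,g_5$ be the local monodromies, with signs chosen to make them unipotent. The period map is holomorphic, so they all turn in the same direction. Their lifts $\tilde g_i$ with fixed points to the universal cover $\bR$ of $\bP^1(\bR)=\bR/\pi\bZ$ satisfy $\tilde g_i(x)\ge x$. By the Gauss--Bonnet formula, $\tilde g_1\cdots\tilde g_5$ is the translation by $e\pi=\pi$.

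So each product $\tilde g_{i_1}\cdots\tilde g_{i_l}$ with increasing indices lies between the identity and this translation. It cannot be hyperbolic. Its trace is $2\cos\vartheta_{i_1\cdots i_l}$, where $\vartheta_{i_1\cdots i_l}\in[0,\pi]$ is its translation number. Moreover
\begin{equation}\label{eq_angles}
\vartheta_{34}\le\vartheta_{345}=\pi-\vartheta_{12}.
\end{equation}
The inequality is strict if $0<\vartheta_{34}<\pi$ and $g_5\ne1$, since then $\tr(g_3g_4g_5)=2\cos\vartheta_{34}-c\sin\vartheta_{34}$ with $c>0$.

All this holds for every conjugate of $\rho$. By Kronecker's theorem, each of these traces is $\zeta+\zeta^{-1}$ for a root of unity $\zeta$. In particular $\delta(\rho)=1$. We do this for ten standard systems of loops, obtained by braid moves which bring each pair $g_i,g_j$ to the first two places.

Suppose that there are infinitely many $\rho$. Apply Laurent's theorem to the tuples of roots of unity. It gives a torus $T$ and a non-constant map $T\to\Ch$ which sends a Zariski dense set of torsion points to such $\rho$. On $T$ each of the traces above has the form $x+x^{-1}$, with $x$ a character times a root of unity. By Lemmas \ref{lem_K} and \ref{lem_dense}, $T^c$ maps into the part of $K$ where $e=1$. At a general point of $T^c$ all $g_i$ differ from $1$. On $T^c$ each angle is either constant, or has mean $\pi/2$ and attains the value $\pi$.

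Write $g_i=1+\langle v_i,\cdot\rangle v_i$ with $v_i\in\bR^2$. Then $\tr(g_ig_j)=2-\langle v_i,v_j\rangle^2$, and these numbers leave finitely many possibilities for $\rho$. So one of them is not constant, and we may assume that $\vartheta_{12}$ is not constant.

If $\vartheta_{34}$ were not constant either, the two sides of \eqref{eq_angles} would have the same mean, although the inequality is strict almost everywhere. So $\vartheta_{34}$ is constant. It is $0$, because $\vartheta_{12}$ attains $\pi$. In the same way $\vartheta_{45}=0$. At a general point $v_3,v_4,v_5$ are therefore proportional, so $\vartheta_{345}=0$ and $\vartheta_{12}=\pi$. This contradicts the choice of $\vartheta_{12}$.
\end{proof}

\end{document}
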